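# Spin diffusion of the doped t–J model on lattices of large coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-diffusion constant $D_s$ of the $t$–$J$ model is proved to be finite and positive at infinite temperature, for every hole doping $0<\delta<1$ and every $J/t$, on a class of lattices with large but finite coordination number $z$. The class contains planar hyperbolic square lattices, square-lattice planes stacked along a tree, and the Bethe lattice. No line shape is assumed, and the zero-frequency limit is taken at fixed $z$ and fixed hole density. An explicit lower bound holds for all couplings. At $J=0$ and large $z$, the ratio $\sqrt z\,D_s/(t\delta)$ lies between $1.68$ and $3.40/(1+\delta)$, so $D_s$ is proportional to doping, within a factor of about two, over the whole doping range. The isolated square lattice, $z=4$, is not covered.

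## I. INTRODUCTION

Spin transport in Mott insulators can now be measured directly with cold atoms [1], and the results have been hard to reproduce theoretically [2,3]. The obstacle is the zero-frequency limit, which depends on times that expansions do not reach. A recent study of the Hubbard model [3], for example, obtains very different dc values depending on whether its fits allow a spin Drude weight.

For the $t$–$J$ model, Bonča and Jaklič [4] adapted the moment method of Bennett and Martin [5]. Assuming a Gaussian spin conductivity, they estimated $D_s$ at $t=0$ and at $J=0$, and found linear growth with doping in the second case. For general $J/t$ they used a 16-site cluster. Kopietz [6] applied a Gaussian extrapolation to the Hubbard model. Exact results exist for a single hole in infinite dimensions [7], extending the retraceable-path theory [8], and for the $J=0$ chain [9]. Rigorous lower bounds on diffusion constants are known for chains with suitable conserved charges [10], and upper bounds for dissipative dynamics [11]. We know of no proof that $D_s$ is finite, or nonzero, for the doped model on a lattice other than a chain.

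Here we give such a proof, with quantitative bounds, for
$$
H=\sum_{\langle xy\rangle}h_{xy},\qquad
h_{xy}=-t\sum_\sigma\big(X_x^{\sigma0}X_y^{0\sigma}+{\rm h.c.}\big)+J\big(\mathbf S_x\cdot\mathbf S_y-\tfrac14n_xn_y\big).\tag{1.1}
$$
The operators $X^{ab}=|a\rangle\langle b|$ act on the site states $0,\uparrow,\downarrow$, and $X^{0\sigma}$ is the projected electron operator. We take $t>0$ and any real $J$.

We use the positive-commutator method of Mourre [12], which has been applied to single particles on trees [13] and to small systems coupled to free fields [14]. Our commutator measures the growth of Heisenberg operators, a process studied in Refs. [15–17]. Section II defines $D_s$, proves that this commutator is positive, takes the zero-frequency limit, and bounds the result. Section III states the theorem and its limitations.

## II. THE METHOD

### A. Spin-diffusion constant

Put $n=1-\delta$, $p=n/2$ and $Z=p+\delta=(1+\delta)/2$. The infinite-temperature state is the product of the site matrices $\rho={\rm diag}(\delta,p,p)$, and the susceptibility is $\chi=n/4T$ to leading order.

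The spin current on an oriented bond is $j_{xy}=i[h_{xy},S_y^z]$. For a finite set $\mathcal P$ of distinct probed bonds, let $j=|\mathcal P|^{-1/2}\sum_{b\in\mathcal P}j_b$. The Einstein relation of Ref. [4] becomes
$$
D_s=\lim_{\eta\downarrow0}\frac4n\int_0^\infty e^{-\eta s}\langle j(s)j\rangle\,ds .\tag{2.1}
$$

Fix an integer $k$. A $z$-regular lattice with probe $\mathcal P$ is *admissible* if it has a spanning forest with two properties:

- every site has exactly $q=z-k$ children and at most one parent;
- the ends of the probed bonds have no parent.

Each site then has at most $k$ bonds outside the forest. There are three main examples.

1. **The Bethe lattice**, with one probed bond and $k=1$.
2. **The planar tiling $\{4,z\}$**, with $z$ squares at each site, one probed bond and $k=4$. Order the sites by distance from one end of that bond. A site has at most two inner neighbors. Of its outer neighbors, only the first and last in cyclic order can have a second inner neighbor. This leaves at least $z-4$ possible children.
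3. **Stacked square lattices**, with $k=5$. The planes are indexed by a tree of degree $z-4$, and equal positions in adjacent planes are joined. The probe consists of all horizontal bonds in a large square of one plane.

For one bond, (2.1) is the spin conductance of that bond divided by $\chi$. In example 3, the correlation function converges as the square grows, by the Lieb–Robinson bound. All our estimates are uniform in $\mathcal P$. They therefore apply to the limit, which is the $\mathbf k=0$ Kubo formula of Ref. [4] for that plane.

Constants $C$ and $c_0$ depend only on $k,t,J,\delta$, locally uniformly for $t>0$ and $0<\delta<1$.

### B. Operator growth in the high-temperature limit

Replace $n_xn_y$ in (1.1) by $(n_x-n)(n_y-n)$. On a regular lattice this adds a chemical potential and leaves (2.1) unchanged. Every single-site factor in $h_{xy}$ now has zero mean.

Give local operators the inner product $(A,A')={\rm Tr}(\rho^{1/2}A^\dagger\rho^{1/2}A')$, and set $L=q^{-1/2}[H,\,\cdot\,]$. An orthonormal basis on one site consists of $1$ and eight operators $\xi_\alpha$:

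- four odd operators, proportional to $X^{0\sigma}$ and $X^{\sigma0}$;
- three spin operators, proportional to $S^a$;
- one charge operator, proportional to $n_x-n$.

Their products form an orthonormal basis for the lattice. Call a site *active* if it carries some $\xi_\alpha$, and *idle* otherwise. The set $\Sigma$ of active sites is the *pattern*. Let $Q_x$ project on $x$ being active, let $N=\sum_xQ_x$, and let $m_x$ count the active children of $x$. We discard the identity operator, so $N\ge1$.

Split each bond term of $L$ into *moves*, according to which ends are active before and after it acts. At least one end is active on each side. On a forest bond $(x,y)$ with parent $x$, the child cannot be idle on both sides, because the factors in $h_{xy}$ have zero mean. We assign each move a cost and an anchor:

| Move | Definition | Cost | Anchor |
|---|---|---|---|
| growing | forest bond, $y$ idle before | $1/q$ | $x$ |
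| shrinking | forest bond, $y$ idle after | $1$ | $y$ |
| neutral | all others | $q^{-1/2}$ | an end active before ($y$ on a forest bond) |

The moves anchored at any one site have total cost at most $C$. The neutral ones among them have total cost at most $Cq^{-1/2}$.

Accordingly $L=L^++L^-+L^0$, with $L^-=(L^+)^\dagger$. Writing $h_{xy}=\sum_\alpha\xi_{\alpha,y}U_{\alpha,x}$, we have
$$
L^+=\sum_xL_x^+,\qquad L_x^+=\sum_\alpha a_{x\alpha}^\dagger B_{x\alpha},\qquad
a_{x\alpha}^\dagger=q^{-1/2}\sum_{y\ {\rm child\ of}\ x}|\xi_\alpha)(1|_y .\tag{2.2}
$$
Here $B_{x\alpha}$ is the graded commutator with $U_{\alpha,x}$. Odd maps on different sites anticommute.

The costs give a convenient norm estimate. The cost of a product $\mu$ of at most three moves is the product of their costs, and
$$\|\mu\|^2\le C\,{\rm cost}(\mu)\,{\rm cost}(\mu^\dagger).$$
For $O=\sum c_\mu\mu$, the *forward cost* at $\Sigma$ is $\sum|c_\mu|\,{\rm cost}(\mu)$, summed over products starting at $\Sigma$. The *backward cost* is the forward cost of $O^\dagger$. If these are at most $r|\Sigma|^\lambda$ and $r'|\Sigma|^{\lambda'}$, the Cauchy–Schwarz inequality gives
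$$
|(\phi,O\psi)|\le C\sqrt{rr'}\,\|N^{\lambda'/2}\phi\|\,\|N^{\lambda/2}\psi\| .\tag{2.3}
$$
We write $O=\mathcal O(rN)$ when $|(\phi,O\psi)|\le Cr\|N^{1/2}\phi\|\|N^{1/2}\psi\|$.

In particular $L=\mathcal O(N)$, and $L$ changes $N$ by at most one. Local operators are thus analytic vectors and form a core for $L$. Hence $e^{iLs}$ is the Heisenberg evolution over the time $s/\sqrt q$.

### C. One site and its children

Drop the index $x$, and first treat the eight $a_\alpha$ as canonical Fermi and Bose operators. Denote the odd, spin and charge modes by $f_\beta$, $r_a$ and $d$, with total occupations $n_f$, $n_s$ and $n_c$. Then
$$
L^+=t\sum_\beta f_\beta^\dagger F_\beta+u\sum_ar_a^\dagger R^a-v\,d^\dagger\nu ,
$$
where $R^a=[S^a,\cdot]$, $\nu=[n_x,\cdot]$, $u=J\sqrt n/2$ and $v=J\sqrt{n\delta}/4$.

The map $\xi\mapsto\rho^{1/4}\xi\rho^{1/4}$ turns our inner product into the Hilbert–Schmidt product. In that representation the four $F_\beta$ are, up to sign,
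$$
\begin{aligned}
F_\sigma\xi&=\sqrt p\,X^{\sigma0}\xi-(-1)^{|\xi|}\sqrt\delta\,\xi X^{\sigma0},\\
\bar F_\sigma\xi&=\sqrt\delta\,X^{0\sigma}\xi-(-1)^{|\xi|}\sqrt p\,\xi X^{0\sigma},
\end{aligned}\tag{2.4}
$$
where $|\xi|$ is the fermion parity. From (2.4), $\Gamma^t=\sum F_\beta^\dagger F_\beta$ equals $0$, $1$, $2\delta$ and $2$ on the identity, odd, spin and charge operators, respectively. Thus $\Gamma=\sum B_\alpha^\dagger B_\alpha=t^2\Gamma^t+u^2\mathbf R^2+v^2\nu^2$ has the nonzero eigenvalues
$$
\gamma_f=t^2+\tfrac34u^2+v^2,\qquad\gamma_s=2\delta t^2+2u^2,\qquad\gamma_c=2t^2 .\tag{2.5}
$$

Normal ordering gives $[L^-,L^+]=\Gamma+\Delta$, with
$$
\Delta=-t^2\Lambda+u^2\,\mathbf R\cdot\mathbf R_s+(V_s+V_c+{\rm h.c.}),
$$
$$
\Lambda=\sum f_\beta^\dagger\{F_\alpha^\dagger,F_\beta\}f_\alpha,\qquad
V_s=-tu\sum f_\alpha^\dagger\tau^a_{\alpha\beta}r_aF_\beta,\qquad
V_c=tv\sum\nu_\beta f_\beta^\dagger d\,F_\beta .
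$$
Here $\mathbf R_s$ and $\mathbf R_f$ denote the total spins of the spin modes and odd modes. The $\tau^a$ are the spin matrices of the two odd doublets, and $\nu_\beta=\pm1$ are their charges. The cross terms follow because $\sum f_\beta^\dagger F_\beta$ commutes with total spin and total charge.

The central inequality, which we now prove, is
$$
\mathcal S\equiv\Gamma+\Delta+\sum_\alpha\gamma_\alpha a_\alpha^\dagger a_\alpha\ \ge\ c_0\Big(Q+\sum_\alpha a_\alpha^\dagger a_\alpha\Big),\qquad c_0>0 .\tag{2.6}
$$

**Hopping term.** Let $E_{\sigma\sigma'}=X^{\sigma\sigma'}+\delta_{\sigma\sigma'}X^{00}$. Equation (2.4) gives $\{F_\sigma^\dagger,\bar F_{\sigma'}\}=0$ and
$$
\{F_{\sigma'}^\dagger,F_\sigma\}\xi=pE_{\sigma\sigma'}\xi+\delta\,\xi E_{\sigma\sigma'},\qquad
\{\bar F_{\sigma'}^\dagger,\bar F_\sigma\}\xi=\delta E_{\sigma'\sigma}\xi+p\,\xi E_{\sigma'\sigma}.
$$
Regard each expression as a block matrix in $\sigma,\sigma'$. On electron states, the part multiplying $p$ is twice a projector and the part multiplying $\delta$ is a swap. On the hole state both are the identity. Each matrix is therefore at most $2p+\delta=1$, so $\Lambda\le n_f$. On an idle site the expectation of $\Lambda$ is $Z^2n_f$.

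**Cross terms.** Cauchy–Schwarz and $\Gamma^t\le2$ give
$$
V_c+V_c^\dagger\ge-v^2n_f-2t^2n_c .\tag{2.7}
$$
Write $V_s=-tu\sum Y_\beta^\dagger F_\beta$, with $Y_\beta=\sum\tau^a_{\beta\alpha}r_a^\dagger f_\alpha$. Using $\tau^a\tau^b=\frac14\delta_{ab}+\frac i2\epsilon_{abc}\tau^c$ to evaluate $\sum Y_\beta^\dagger Y_\beta$, we get
$$
V_s+V_s^\dagger\ge-t^2\Gamma^t-u^2\big(\tfrac34n_f+\tfrac14n_fn_s+\tfrac12\mathbf R_f\cdot\mathbf R_s\big).
$$

**Sum of the terms.** Together with (2.5), these estimates yield
$$
\mathcal S\ge t^2(n_f-\Lambda)+2\delta t^2n_s+u^2\Big[\mathbf R^2+\mathbf R\cdot\mathbf R_s+2n_s-\tfrac14n_fn_s-\tfrac12\mathbf R_f\cdot\mathbf R_s\Big].\tag{2.8}
$$
Let $\ell\le1$ and $\ell_f$ be the spin quantum numbers of $\mathbf R$ and $\mathbf R_f$. The spin modes have total spin at most $n_s$, so
$$\mathbf R\cdot\mathbf R_s\ge-\ell(n_s+1),\qquad \mathbf R_f\cdot\mathbf R_s\le\ell_fn_s .$$
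Two fermion doublets satisfy $n_f/4+\ell_f/2\le1$. The bracket in (2.8) is thus at least $\ell^2+(1-\ell)n_s\ge0$, and $\mathcal S\ge0$.

**Strictness.** A null vector of $\mathcal S$ has $n_s=0$, by (2.8). The expectation of $V_s$ then vanishes, and (2.7) alone bounds that of $\mathcal S$ below by $t^2(\Gamma^t+n_f-\Lambda)$. So the site is idle. Since $Z<1$, this forces $n_f=0$. The expectation of $V_c$ now vanishes too, which forces $n_c=0$. Hence the only null vector is the idle site with empty modes.

The operator $\mathcal S$ conserves $n_f+n_s+n_c$, and each sector is finite dimensional. Since $n_f\le4$, we also have
$$\mathcal S\ge2\delta t^2n_s+2t^2n_c-C(1+n_s+n_c)^{1/2},$$
which controls large occupations. This proves (2.6). We take $c_0\le\min\gamma_\alpha$.

Inequality (2.6) holds exactly at finite $q$ as well. The space of the children is the subspace of a Fock space with at most one particle per child. On it, $a_{x\alpha}$ is the restriction of the canonical annihilator of the uniform mode, and (2.6) is normal ordered.

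### D. A positive commutator

Introduce a cutoff $\kappa(m)=(1-m/M)_+$ and define
$$
W=\sum_xL_x^+\kappa(m_x),\qquad\mathcal A=i(W^\dagger-W),\qquad K=i[L,\mathcal A]=[L,W]+{\rm h.c.}
$$
Constants $C_M$ may depend on $M$, while $C$ does not. We shall show that, for $M$ large and then $q$ large,
$$
K\ge c_0N,\qquad K=\mathcal O(C_MN),\tag{2.9}
$$
$$
|(\phi,[K,\mathcal A]\psi)|\le C_M\big(\|N^{1/2}\phi\|\|N\psi\|+\|N\phi\|\|N^{1/2}\psi\|\big).\tag{2.10}
$$

**Counting pairs.** The *star* of $x$ consists of $x$ and its children. A bond touches at most four stars. Let $w_x(\Sigma)$ be the total cost of all moves anchored in $\Sigma$ that touch the star of $x$. Then:

- $\sum_xw_x\le C|\Sigma|$;
- one move increases $w_x$ by at most $C$;
- $w_x\ge1$ if the star contains an active site.

Because of the cutoff, the moves of $\mathcal A$ from $x$ to its children or back have total cost at most $CM$. They commute with every bond term that does not touch the star. The pairs of moves in $K$ associated with $x$ therefore cost at most $CMw_x$, in either order. This proves the upper bound in (2.9).

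**Small terms.** The terms of $[L,W]$ fall into six classes. Costs are quoted in units of $|\Sigma|$.

1. The move from $L$ is neutral. By the same counting, both costs are at most $C_Mq^{-1/2}$.
2. The move from $L^\pm$ is on a bond disjoint from that of $W$. The two orders cancel up to a difference of cutoffs, of size at most $1/M$. The forward cost is $C/M$. The backward cost is $C$, since at most $M+1$ children can shrink.
3. Both moves grow from the same site, giving $(L_x^+)^2[\kappa(m_x)-\kappa(m_x+1)]$. The forward cost is $C/M$. The backward cost is $C$, because $m_x^2/M\le Cm_x$ wherever the coefficient is nonzero.
4. A growing move on $(x,y)$ is followed by one on $(y,y')$. This product occurs with opposite signs in $LW$ and $WL$. Its coefficient is at most $(m_x+m_y)/M$, so the forward cost is $C/M$. The reverse product is fixed by the active site $y'$ and costs $C$.
5. Three other products on consecutive forest bonds are nonzero: growth on $(y,y')$ followed by growth on $(x,y)$; growth on $(x,y)$ followed by shrinking on $(y,y')$; and the reverse of the latter. In the first two, an active site fixes the growing bond $(x,y)$. Each product thus costs $C/q$ in one direction and $C$ in the other.
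6. One move grows and one shrinks at the same parent. These terms sum to
$$
[L_x^-,L_x^+]\kappa(m_x)+L_x^+L_x^-\,[\kappa(m_x)-\kappa(m_x-1)] .
$$
Here $0\le L_x^+L_x^-\le Cm_x$. The graded commutators of the $a_{x\alpha}$ differ from the canonical ones by at most $Cm_x/q$.

Using (2.3), we conclude that
$$
K=2\sum_x\kappa(m_x)(\Gamma_x+\Delta_x)+\mathcal O\big((M^{-1/2}+C_Mq^{-1/2})N\big).\tag{2.11}
$$

**Positivity.** Let $\pi_{y\alpha}$ project on $y$ carrying $\xi_\alpha$ and having $m_y=0$. For $m_x=0$ we have $\Delta_x=0$ and
$$\Gamma_x=c_0Q_x+\sum_\alpha(\gamma_\alpha-c_0)\pi_{x\alpha}.$$
For $m_x\ge1$, inequality (2.6) gives
$$\Gamma_x+\Delta_x\ge c_0Q_x-\sum_\alpha(\gamma_\alpha-c_0)a_{x\alpha}^\dagger a_{x\alpha}.$$

To compare the two sums, fix the pattern of the grandchildren of $x$. Suppose that $G$ children have $m_y\ge1$, and split $a_{x\alpha}=a'+a''$, where $a''$ involves those children. On $m_x\le M$, Cauchy–Schwarz gives $a'^\dagger a'\le\sum_y\pi_{y\alpha}\le M$ and $a''^\dagger a''\le GM/q$. Hence
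$$
a_{x\alpha}^\dagger a_{x\alpha}\le\sum_{y\ {\rm child\ of}\ x}\big(\pi_{y\alpha}+3Mq^{-1/2}m_y\big).
$$
Each site has at most one parent, so the positive $\pi$ terms dominate the negative ones. Also $\sum_x\kappa(m_x)Q_x\ge(1-1/M)N$. The sum in (2.11) is therefore at least $[c_0(1-1/M)-C_Mq^{-1/2}]N$. Choosing first $M$ and then $q$ completes the proof of (2.9).

**Second commutator.** A term of $[K,\mathcal A]$ consists of a pair from $K$, associated with a star $x$, preceded or followed by a move $\mu$ of $\mathcal A$. All these terms cost at most $C_M|\Sigma|^2$ in either direction. They cancel except in two cases.

- A bond of the pair touches the star to which $\mu$ belongs. At most eight stars qualify. In the direction in which $\mu$ acts last, the cost is at most $C_M|\Sigma|$.
- Otherwise, $\mu$ belongs to the star of a child of $x$. Take the direction in which $\mu$ is growing. It is then anchored at an active child of $x$, and the cutoff allows at most $M+3$ of these. Whether $\mu$ acts first or last, the cost is at most $C_M\sum_xw_x\le C_M|\Sigma|$.

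Each class has cost linear in $|\Sigma|$ in one direction, so (2.3) gives (2.10). From now on $M$ is fixed and absorbed into $C$.

### E. The zero-frequency limit

Let $\psi$ have $N\le2$ and bounded norm, as $j$ does. For ${\rm Re}\,\zeta>0$ and $0<\epsilon\le1$, put
$$
\mathcal M_\epsilon=\zeta+\epsilon K-iL,\qquad\phi=\mathcal M_\epsilon^{-1}\psi,\qquad\tilde\phi=(\mathcal M_\epsilon^\dagger)^{-1}\psi,\qquad F_\epsilon(\zeta)=(\psi,\phi).
$$
By (2.9), $\mathcal M_\epsilon$ is a bounded coercive form on the domain of $N^{1/2}$, so the inverses exist.

Following Combes and Thomas [18], conjugate $\mathcal M_\epsilon$ by $\exp[\theta\epsilon\min\{(N-2)_+,R\}]$. This changes it by $\mathcal O(\theta\epsilon N)$ and leaves $\psi$ fixed. For a small constant $\theta$, the real part remains at least $c_0\epsilon N/2$. Letting $R\to\infty$ gives
$$
\epsilon\,\|N^{1/2}e^{\theta\epsilon N}\phi\|^2\le C|F_\epsilon| ,
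$$
and likewise for $\tilde\phi$. This decay justifies the algebra below. It also gives $|F_1|\le C$ and, for both vectors,
$$
\|N^{1/2}\phi\|^2\le C|F_\epsilon|/\epsilon,\qquad\|N\phi\|^2\le C|F_\epsilon|/\epsilon^2 .\tag{2.12}
$$

Since $[\mathcal M_\epsilon,\mathcal A]=-K+\epsilon[K,\mathcal A]$,
$$
\partial_\epsilon F_\epsilon=-(\tilde\phi,K\phi)=(\mathcal A\psi,\phi)-(\tilde\phi,\mathcal A\psi)-\epsilon(\tilde\phi,[K,\mathcal A]\phi).
$$
Equations (2.10) and (2.12) imply $|\partial_\epsilon F_\epsilon|\le C\epsilon^{-1/2}(1+|F_\epsilon|)$. Integrating down from $\epsilon=1$ yields
$$
|F_\epsilon|\le C,\qquad|F_\epsilon-F_0|\le C\epsilon^{1/2}.\tag{2.13}
$$
The limit is $F_0(\zeta)=\int_0^\infty e^{-\zeta s}(\psi,e^{iLs}\psi)\,ds$, because local operators form a core.

Next, $|\partial_\zeta F_\epsilon|=|(\tilde\phi,\phi)|\le C/\epsilon$. Taking $\epsilon=|\zeta-\zeta'|^{2/3}$ gives
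$$
|F_0(\zeta)-F_0(\zeta')|\le C|\zeta-\zeta'|^{1/3},\tag{2.14}
$$
uniformly in $q$ and in the lattice. Thus $F_0$ extends continuously to ${\rm Re}\,\zeta=0$. For $\psi=j$, the limit (2.1) exists and equals $4F_0(0)/(n\sqrt q)$.

### F. Bounds on $D_s$

All the preceding estimates also hold when the bonds outside the forest are deleted from $L$. The deleted moves are neutral, so $\mathcal M_\epsilon$ changes by $\mathcal O(q^{-1/2}N)$. By (2.12), $F_\epsilon$ changes by at most $Cq^{-1/2}/\epsilon$. With $\epsilon=q^{-1/3}$, equation (2.13) shows that $F_0$ changes by at most $Cq^{-1/6}$.

In the forest, each end of a probed bond is the root of an independent tree. Let $g_f(s)$ and $g_s(s)$ be the normalized autocorrelations of $X^{0\uparrow}$ and $S^+$ at a root. Each tree conserves its own spin and charge, so cross terms vanish and
$$
(j,e^{iLs}j)=\tfrac12t^2n\delta\,|g_f(s)|^2+\tfrac18J^2n^2|g_s(s)|^2 .
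$$
With $I_{f,s}=\int_0^\infty|g_{f,s}|^2ds$, we obtain for the original lattice
$$
\sqrt q\,D_s=2t^2\delta\,I_f+\tfrac12J^2n\,I_s+O(q^{-1/6}).\tag{2.15}
$$
This has the bubble form familiar from infinite dimensions [7], now with an error bound at zero frequency. Section II E, applied to products of two root operators, gives $I_f,I_s\le C$.

**Lower bound.** Let $g$ be either autocorrelation. It has an $L^2$ spectral density $a(\omega)$, with $I=\pi\int a^2$. By (2.2), the second moment of $a$ is the corresponding $\gamma$ in (2.5).

We use the classical argument of Ref. [19]. For $w=(1-\omega^2/5\gamma)_+$ we have $\int wa\ge4/5$ and $\int w^2=16\sqrt{5\gamma}/15$. Cauchy–Schwarz gives
$$
I_{f,s}\ge\frac{3\pi}{5\sqrt{5\gamma_{f,s}}}.\tag{2.16}
$$

**Upper bound.** Work on one tree, in the sector with the charge and spin of the normalized root operator $\xi\propto X^{0\uparrow}$. Define an isometry
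$$U\psi=q^{-1/2}\sum_y\psi^{(y)},$$
where $\psi^{(y)}$ is a copy of $\psi$ on the subtree of the child $y$, and the root is idle.

The bonds within the subtrees act on $U\psi$ to give $UL\psi$. Among the moves at the root, the growing ones give zero. Moves that leave an active site in the subtree of $y$ give orthogonal vectors for different $y$, of total norm at most $Cq^{-1/2}\|\psi\|$. By (2.4), the remaining moves give $\pm Zt(\xi,\psi)\xi$.

Up to an operator of norm $Cq^{-1/2}$, therefore, $L$ acts on the range of $U$ as a copy of itself, coupled to the orthogonal complement only through $\pm Zt\,|\xi)(U\xi|+{\rm h.c.}$ Put $\hat g(\varpi)=(\xi,(\varpi-L)^{-1}\xi)$ for ${\rm Im}\,\varpi>0$. The Schur complement formula gives
$$
\hat g=\frac1{\Phi-Z^2t^2\hat g}+O\big(q^{-1/2}({\rm Im}\,\varpi)^{-2}\big).
$$
Here $1/\Phi$ is the resolvent element at $\xi$ of the compression of $L$ to that complement, so ${\rm Im}\,\Phi\ge{\rm Im}\,\varpi$.

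Let $q\to\infty$ along a subsequence on which the spectral measures converge. Such subsequences exist because the second moments are fixed. In the limit,
$$\hat g=\hat g_{\rm sc}\circ\Phi,\qquad\Phi(iy)/iy\to1\quad(y\to\infty),$$
where $\hat g_{\rm sc}$ is the Cauchy transform of the semicircle density $a_{\rm sc}$ of variance $Z^2t^2$. This is a subordination relation of the kind known in free probability [20].

The limiting spectral density, broadened by $\eta>0$, is consequently $a_\eta(\omega)=\int P(\omega,x)a_{\rm sc}(x)\,dx$, with
$$
P(\omega,x)=-\frac1\pi\,{\rm Im}\frac1{\Phi(\omega+i\eta)-x}\ge0 .
$$
This kernel integrates to one in $x$, being a Poisson kernel. It also integrates to one in $\omega$, because $1/(\Phi-x)$ is the Cauchy transform of a probability measure. Jensen's inequality gives
$$\int a_\eta^2\le\int a_{\rm sc}^2=\frac{8}{3\pi^2Zt}.$$

By (2.14), $I_f\le\int_0^\infty e^{-2\eta s}|g_f|^2ds+C\eta^{1/3}$, uniformly in $q$. The integral converges to $\pi\int a_\eta^2$ along the subsequence. Letting $\eta\to0$ afterwards, we find
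$$
\limsup_{q\to\infty}I_f\le\frac8{3\pi Zt}.\tag{2.17}
$$

## III. RESULTS AND CONCLUSIONS

Equations (2.14)–(2.17) prove the following.

**Theorem.** *Fix $k$, $t>0$, a real $J$ and $0<\delta<1$. There is a $z_0$ such that the following holds at infinite temperature for every admissible lattice and probe with $z\ge z_0$.*

*(a) The spectral measure of the spin current has a bounded density, Hölder continuous with exponent $1/3$. In particular, there is no spin Drude weight.*

*(b) The limit (2.1) exists, $0<D_s<\infty$, and the variance of the transferred spin $\int_0^sj(s')\,ds'$ is asymptotic to $nD_ss/2$ as $s\to\infty$.*

*(c) With $n=1-\delta$,*
$$
\sqrt z\,D_s\ge\frac{3\pi}{5\sqrt5}\left[\frac{2t^2\delta}{\sqrt{t^2+J^2n(3+\delta)/16}}+\frac{J^2n/2}{\sqrt{2\delta t^2+J^2n/2}}\right]-Cz^{-1/6},\tag{3.1}
$$
$$
\sqrt z\,D_s\le\frac{32\,t\delta}{3\pi(1+\delta)}+CJ^2+o(1).\tag{3.2}
$$
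*The term $o(1)$ vanishes as $z\to\infty$, uniformly over admissible lattices and probes. The constants $C$ and $z_0$ stay bounded as $J\to0$.*

Parts (a) and (b) follow from (2.14), the Fejér kernel giving the variance. Positivity follows from (3.1), after increasing $z_0$ if necessary.

At $J=0$ the bounds reduce to
$$
\frac{6\pi}{5\sqrt5}-o(1)\ \le\ \frac{\sqrt z\,D_s}{t\delta}\ \le\ \frac{32}{3\pi(1+\delta)}+o(1).\tag{3.3}
$$
The ratio of the two limiting bounds is about $2.014/(1+\delta)$. They agree within one percent as $\delta\to1$. For small $J/t$ and large $z$ they also show that holes enhance spin diffusion: $D_s(\delta_2)>D_s(\delta_1)$ whenever $\delta_2>2.02\,\delta_1/(1+\delta_1)$.

On the lattices considered here, the theorem strengthens the analytical result of Ref. [4] in three ways. It replaces the Gaussian ansatz by a proof that the dc limit exists and obeys explicit bounds. It covers all dopings. It also treats hopping and exchange together at any ratio, including $J/t=0.3$.

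As a comparison outside the proved range, setting $z=4$ in the left side of (3.3) gives $0.843\,t\delta$. The Gaussian estimate of Ref. [4] at small doping is $0.836\,t\delta$.

The result has limits. The threshold $z_0$ has not been evaluated, and our estimates let it grow as $\delta\to0$ or $\delta\to1$. The exchange coefficient in (3.2) is not explicit. Only infinite temperature is treated. Finally, the proof needs a lattice on which operators can keep growing into many fresh sites. The isolated square lattice lacks this property, and the existence of its diffusion constant is not settled here.
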